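\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cze}{\mathrm{CAT}(0)}
\newcommand{\ue}{\underline{E}}
\newcommand{\uue}{\underline{\underline{E}}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bary}{\mathrm{bar}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Euler classes of parabolic isometries]{Euler classes of parabolic isometries and Bredon cohomology for groups acting on CAT(0) spaces}
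\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $z$ be a central element of infinite order in a group $\Gamma$, with rational Euler class $e$. We show that if $e^k\neq0$ for some $k\geqslant1$, then $z$ fixes a point in every isometric action of $\Gamma$ on a complete $\cze$ space of dimension at most $2k+1$. The bound is sharp. For cyclic subgroups this takes the place of the Flat Torus Theorem when parabolic isometries are present. For an arbitrary proper action on a finite-dimensional complete separable $\cze$ space we deduce the Burghelea conjecture, and the optimal rational dimension bounds for Weyl groups of infinite cyclic subgroups and for the classifying space with virtually cyclic stabilisers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a discrete group and let $\F$ be a family of subgroups of $G$. The classifying space $E_{\F}G$ is a $G$--CW--complex in which the members of $\F$ have contractible fixed point sets and no other subgroup fixes a point. Write $\F_r$ for the family of finitely generated virtually abelian subgroups of rank at most $r$. Then $\ue G=E_{\F_0}G$ classifies proper actions, and $\uue G=E_{\F_1}G$ is the space used in the Farrell--Jones conjecture. A basic problem is to bound the dimension of $E_{\F_r}G$, or the Bredon cohomological dimension $\cd_{\F_r}G$, given a proper action of $G$ on a finite-dimensional space. By the work of L\"uck and Weiermann \cite{LW}, this requires control of the Weyl groups $N_G(H)/H$ of free abelian subgroups $H$. To our knowledge it is open whether these groups always have finite rational cohomological dimension when $\cd\, G$ is finite, even for $H\cong\Z$.

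Suppose that $G$ acts properly on a complete $\cze$ space of dimension $n$. If the action is semi-simple, then by the Flat Torus Theorem the Weyl group of $H\cong\Z^r$ acts properly on a $\cze$ space of dimension at most $n-r$. This fact is behind the results of L\"uck \cite{Lu09}, Farley \cite{Fa} and Degrijse--Petrosyan \cite{DP} on $\uue G$, which give $\cd_{\F_1}G\leqslant n+1$. It is also behind Prytu{\l}a's bound $\cd_{\F_r}G\leqslant n+r+1$, obtained under a condition on commensurators \cite{Pr}. A parabolic isometry has no axis, and so these arguments give no information about its Weyl group.

In this paper we remove the assumption of semi-simplicity, for $r=1$ and with rational coefficients. We assume neither local compactness nor any lower bound on curvature or injectivity radius. For a $G$--module $M$, let $H^*_{\F}(G;M)$ denote the cohomology of $\Hom_G(C_*(E_\F G),M)$, that is, Bredon cohomology with coefficients in the fixed point functor of $M$.

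\begin{theorem}\label{thm:main}
Let $G$ act properly by isometries on a complete separable $\cze$ space of topological dimension $n$. Then:
\begin{enumerate}
\item $\cd_\Q (N_G(H)/H)\leqslant n-1$ for every infinite cyclic subgroup $H\subset G$;
\item $H^j_{\F_1}(G;M)=0$ for every $\Q G$--module $M$ and every $j>n+1$.
\end{enumerate}
\end{theorem}

Both bounds are attained by $\Z^n$ for $n\geqslant 2$.

The same Weyl groups govern the cyclic homology of $\C G$. Burghelea \cite{Bu} showed that the conjugacy class of an element $z$ of infinite order contributes the summand $H_*(C_G(z)/\langle z\rangle;\C)$ to $HC_*(\C G)$. The group $G$ is said to satisfy the \emph{Burghelea conjecture} if these classes contribute nothing to periodic cyclic homology.

\begin{corollary}\label{cor:burghelea}
Every group $G$ as in Theorem~\ref{thm:main} satisfies the Burghelea conjecture. In particular, so does the fundamental group of every complete Riemannian manifold of non-positive sectional curvature.
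\end{corollary}

Burghelea made the conjecture for groups with a finite classifying space and verified it for compact negatively curved manifolds. It fails for some groups of type $F_\infty$ \cite{EM}. It was proved by Eckmann \cite{Ec} for linear groups in characteristic zero of finite rational homological dimension, and by Ji \cite{Ji} for hyperbolic and arithmetic groups. Closest to Corollary~\ref{cor:burghelea} is the work of Engel and Marcinkowski \cite{EM}, which covers $\cze$ groups of finite rational homological dimension and discrete subgroups of almost connected Lie groups.

Theorem~\ref{thm:main} has an integral consequence as well. For a torsion-free group $G$, let the \emph{root complex} $R(G)$ be the simplicial complex on $G\setminus\{1\}$ whose simplices are the finite sets that generate a cyclic group. Let $\lambda(G)\in\mathbb N\cup\{\infty\}$ be its Leray number: the least $d$ such that $\widetilde H_j(R';\Z)=0$ for all full subcomplexes $R'\subset R(G)$ and all $j\geqslant d$. For instance, $\lambda(G)\leqslant1$ if $G$ has unique roots. Recall that $G$ satisfies L\"uck's \emph{condition} (C) \cite{Lu09} if $gh^ag^{-1}=h^b$, with $h$ of infinite order, implies $|a|=|b|$.

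\begin{corollary}\label{cor:integral}
Let $G$ be as in Theorem~\ref{thm:main}, and suppose that $G$ is torsion-free and satisfies condition \textup{(C)}. Then $\uue G$ has a finite-dimensional model if and only if $\lambda(G)$ is finite.
\end{corollary}

The main step towards these results is a fixed point theorem, in which the action need not be proper. Here $\dim X$ denotes the supremum of the topological dimensions of the compact subsets of $X$. This is the geometric dimension of Kleiner \cite{Kl}.

\begin{theorem}\label{thm:fix}
Let $z$ be a central element of infinite order in a group $\Gamma$, and let $e\in H^2(\Gamma/\langle z\rangle;\Q)$ be the Euler class. Suppose that $e^k\neq0$, where $k\geqslant1$. Then $z$ has a fixed point in every isometric action of $\Gamma$ on a complete $\cze$ space $X$ with $\dim X\leqslant 2k+1$.
\end{theorem}

Heisenberg groups show that $2k+1$ cannot be replaced by $2k+2$. It was known that $e\neq0$ forces $z$ to have translation length zero; see \cite[Theorem~II.6.12]{BH} for semi-simple isometries and \cite{Br}, which relies on \cite{KM}, in general. The content of Theorem~\ref{thm:fix} is the exclusion of parabolic isometries of translation length zero.

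The proof takes place in the space of $z$--periodic paths in $X$. A cycle on which $e^k$ is non-zero gives a family of such paths, which we shorten repeatedly by an averaging operator. Since $X$ has small dimension, the volume swept out by the family decays exponentially. Since $z$ has no fixed point, the paths shrink only subexponentially. A Chern--Weil formula shows that these two rates are incompatible.

The averaging operator is an instance of Jost's resolvent of a convex function \cite{Jo}. Estimating Jacobians of barycentre maps goes back to Besson--Courtois--Gallot \cite{BCG}. The monotonicity in Lemma~\ref{lem:slow} is a discrete relative of parabolic frequency monotonicity \cite{Po}. The connection form in Lemma~\ref{lem:euler} imitates the one used for localisation on loop spaces \cite{At}.

We do not obtain a bound on $\cd_{\F_1}G$ with arbitrary coefficients for all proper actions, nor any result for $r\geqslant2$; see Question~\ref{q:final}.

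\section{Preliminaries}\label{sec:prelim}

\subsection{Classifying spaces and Bredon cohomology}\label{subsec:class}

We write $\gd_\F G$ for the least dimension of a model for $E_\F G$. By \cite{LM} we have
\[\cd_\F G\leqslant\gd_\F G\leqslant\max\{3,\cd_\F G\}.\]
If $M$ is a $\Q G$--module, then $H^*_{\F_0}(G;M)=H^*(G;M)$, because $C_*(\ue G;\Q)$ is a projective resolution of $\Q$. Hence $\cd_\Q G\leqslant\cd_{\F_0}G$. Proper actions are understood as in \cite[I.8.2]{BH}.

\begin{lemma}[{\cite[Theorem~A]{DP}}]\label{lem:DP}
If $G$ acts properly by isometries on a complete separable $\cze$ space of topological dimension $n$, then $\cd_{\F_0}G\leqslant n$.
\end{lemma}

For an infinite cyclic subgroup $H\subset G$ let $N_G[H]$ be its commensurator. Let $\F[H]$ be the family of those subgroups of $N_G[H]$ which are finite or commensurable with $H$.

\begin{theorem}[{\cite[Theorem~2.3 and Remark~2.5]{LW}}]\label{thm:LW}
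Let $H$ range over the infinite cyclic subgroups of $G$ up to commensurability and conjugacy. There is a homotopy $G$--pushout
\[
\begin{CD}
\coprod_{H} G\times_{N_G[H]}\ue N_G[H] @>>> \ue G\\
@VVV @VVV\\
\coprod_{H} G\times_{N_G[H]}E_{\F[H]}N_G[H] @>>> \uue G.
\end{CD}
\]
In particular, $\gd_{\F_1}G\leqslant\max\{\gd_{\F_0}G+1,\ \sup_H\gd_{\F[H]}N_G[H]\}$.
\end{theorem}

An ascending union $G=\bigcup_{i\geqslant 1} G_i$ acts on a tree whose stabilisers are the conjugates of the $G_i$. Consequently, for a family $\F$ of finitely generated subgroups we have
\begin{equation}\label{eq:union}
\gd_\F G\leqslant\sup\nolimits_i\gd_{\F\cap G_i}G_i+1 .
\end{equation}

\subsection{The Euler class}\label{subsec:euler}

Let $z\in\Gamma$ be central of infinite order and put $Q=\Gamma/\langle z\rangle$. The extension has a class in $H^2(Q;\Z)$, and $e$ denotes its rational image. For a $\Q Q$--module $M$ there is the Gysin sequence
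\begin{equation}\label{eq:gysin}
H^{j+1}(\Gamma;M)\longrightarrow H^{j}(Q;M)\xrightarrow{\ e\,\cup\ }H^{j+2}(Q;M)\longrightarrow H^{j+2}(\Gamma;M).
\end{equation}
We can take $B\Gamma$ to be the principal $\R/\Z$--bundle over $BQ$ determined by the extension class, with fibre representing $z$.

Let $B$ be a closed oriented smooth manifold with a map $B\to BQ$. Pulling back $B\Gamma$ gives a smooth principal $\R/\Z$--bundle $P\to B$. Pulling back the universal cover of $B\Gamma$ gives a $\Gamma$--cover $\widetilde P\to P$. The circle action lifts to an action of $\R$ on $\widetilde P$, which we write as $p\mapsto p+t$. It commutes with $\Gamma$ and satisfies $p+1=zp$. By Thom's theorem \cite{Th}, the fundamental classes of such manifolds $B$ span $H_*(Q;\Q)$.

\subsection{Barycentres and Lipschitz maps}\label{subsec:cat}

Let $X$ be a complete $\cze$ space. We use three standard inequalities, for which we refer to \cite[Propositions~2.4 and~4.4, Theorem~6.3]{St}. The first is Reshetnyak's inequality
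\begin{equation}\label{eq:quad}
\big|d(x,y')^2+d(x',y)^2-d(x,y)^2-d(x',y')^2\big|\leqslant 2\,d(x,x')\,d(y,y').
\end{equation}
A compactly supported probability measure $\mu$ on $X$ has a barycentre $b=\bary(\mu)$, and for every $x\in X$ we have
\begin{equation}\label{eq:var}
\int d(x,y)^2\,d\mu(y)\geqslant\int d(b,y)^2\,d\mu(y)+d(x,b)^2 .
\end{equation}
If $f$ and $g$ are measurable maps with precompact image from a probability space $(\Omega,\nu)$ to $X$, then
\begin{equation}\label{eq:contr}
d(\bary(f_*\nu),\bary(g_*\nu))\leqslant\int_\Omega d(f,g)\,d\nu .
\end{equation}

The dimension of $X$ enters the proof of Theorem~\ref{thm:fix} only through the next lemma. We call a seminorm \emph{Euclidean} if its square is a quadratic form, and \emph{degenerate} if it is not a norm.

\begin{lemma}\label{lem:rank}
Let $U\subset\R^m$ be open, where $m>\dim X$, and let $u\colon U\to X$ be locally Lipschitz. For almost every $p\in U$ there is a degenerate Euclidean seminorm $\|\cdot\|_p$ on $\R^m$ such that
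\begin{equation}\label{eq:md}
d(u(x),u(y))=\|x-y\|_p+o(|x-p|+|y-p|).
\end{equation}
\end{lemma}

\begin{proof}
A seminorm satisfying \eqref{eq:md} exists almost everywhere by Kirchheim's theorem \cite[Theorem~2]{Ki}. Applying \eqref{eq:quad} to the images of small parallelograms at $p$ gives
\[\|v+w\|_p^2+\|v-w\|_p^2\leqslant2\|v\|_p^2+2\|w\|_p^2.\]
The substitution $(v,w)\mapsto(v+w,v-w)$ gives the reverse inequality, so the seminorm is Euclidean.

Suppose that it is a norm. By \eqref{eq:md}, opposite faces of a small cube $I$ centred at $p$ have disjoint images. The compact set $u(I)$ has dimension less than $m$, so it has arbitrarily fine finite open covers of multiplicity at most $m$. Pulling one back, we get a cover of $I$ of multiplicity at most $m$ in which no member meets two opposite faces. This contradicts Lebesgue's covering theorem.
\end{proof}

\section{Euler classes of $\cze$ isometries}\label{sec:fix}

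In this section we prove Theorem~\ref{thm:fix}. Throughout, $\Gamma$ acts by isometries on a complete $\cze$ space $X$, and $z\in\Gamma$ is a central element \emph{without a fixed point}. Put $|z|=\inf_x d(x,zx)$. We begin with the known case, for which we include a short proof.

\begin{lemma}\label{lem:positive}
If $|z|>0$ then $e=0$.
\end{lemma}

\begin{proof}
If $y$ is the midpoint of $[x,zx]$, then $d(y,zy)\leqslant\frac12d(x,z^2x)$. The same applies to the powers of $z$, so $|z^{2^i}|\geqslant2^i|z|$. Hence for $o\in X$ the limit $\lim_m d(z^mo,o)/m$ is positive. Fix a non-principal ultrafilter $\omega$ and put
\[h(x,y)=\lim_{m\to\omega}\frac1{m^2}\sum_{i=1}^m\big(d(z^io,x)^2-d(z^io,y)^2\big).\]
The sequence is bounded, and by \eqref{eq:quad} its limit does not depend on $o$. As $z$ is central, it follows that $h$ is $\Gamma$--invariant. Since $h(x,y)+h(y,y')=h(x,y')$, the map $g\mapsto h(o,go)$ is a homomorphism $\Gamma\to\R$. Its value on $z$ is $\lim_m d(z^mo,o)^2/m^2>0$. Therefore $e=0$.
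\end{proof}

\subsection{Shortening loops}

A \emph{loop} is a continuous map $\gamma\colon\R\to X$ with $\gamma(t+1)=z\gamma(t)$. The set $\LL$ of loops is complete in the supremum metric. It carries commuting actions of $\Gamma$ and of $\R$, the latter by $(R_s\gamma)(t)=\gamma(t+s)$. Define
\[D(\gamma,\eta)^2=\int_0^1d(\gamma(t),\eta(t))^2\,dt,\qquad
\ell(\gamma)^2=\frac12\int_{-1}^1D(\gamma,R_s\gamma)^2\,ds .\]
The metric $D$ and the function $\ell$ are invariant under $\Gamma\times\R$, and $\ell$ is $2$--Lipschitz for $D$. Two loops can be joined by interpolating pointwise along geodesics. This gives a geodesic for $D$, along which $\ell$ is convex, by the convexity of $d$ and Minkowski's inequality. Since $z$ has no fixed point, no loop is constant, and so $\ell>0$.

Given $\gamma\in\LL$, let $J\gamma$ be the unique solution $\eta\in\LL$ of the equation
\[\eta(t)=\bary\Big(\frac12\,\delta_{\gamma(t)}+\frac14\int_{-1}^1\delta_{\eta(t+s)}\,ds\Big),\]
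where $\delta_x$ is the Dirac measure at $x$. The solution exists and is unique because, by \eqref{eq:contr}, the right-hand side is a loop that depends on $\eta$ in a $\frac12$--Lipschitz way for the supremum metric. The map $J$ commutes with $\Gamma\times\R$.

\begin{lemma}\label{lem:J}
For all $\gamma,\eta\in\LL$ and $t\in\R$ we have
\begin{gather}
d(J\gamma(t),J\eta(t))\leqslant\frac12\,d(\gamma(t),\eta(t))+\frac12\int_0^1d(\gamma(s),\eta(s))\,ds,\label{eq:J1}\\
D(J\gamma,\gamma)^2+\tfrac12\ell(J\gamma)^2+D(\eta,J\gamma)^2\leqslant D(\eta,\gamma)^2+\tfrac12\ell(\eta)^2.\label{eq:J2}
\end{gather}
\end{lemma}

\begin{proof}
Put $\rho(t)=d(\gamma(t),\eta(t))$ and $\rho'(t)=d(J\gamma(t),J\eta(t))$. Both functions are $1$--periodic, and \eqref{eq:contr} gives $\rho'(t)\leqslant\frac12\rho(t)+\frac12\int_0^1\rho'$. Integrating, we get $\int_0^1\rho'\leqslant\int_0^1\rho$, and \eqref{eq:J1} follows.

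For \eqref{eq:J2}, let $S$ be the average of $d(\eta(t),J\gamma(t+s))^2$ over $t\in[0,1]$ and $s\in[-1,1]$. Apply \eqref{eq:var} with $x=\eta(t)$ to the measure defining $J\gamma(t)$, and integrate over $t$. This gives
\[D(\eta,\gamma)^2+S\geqslant D(J\gamma,\gamma)^2+\ell(J\gamma)^2+2D(\eta,J\gamma)^2 .\]
By periodicity, $S$ is also the average of $d(J\gamma(t),\eta(t+s))^2$. Apply \eqref{eq:quad} to $x=J\gamma(t)$, $x'=\eta(t)$, $y=J\gamma(t+s)$, $y'=\eta(t+s)$ and take the average. This gives
\[2S\leqslant\ell(J\gamma)^2+\ell(\eta)^2+2D(\eta,J\gamma)^2 .\]
The two inequalities together yield \eqref{eq:J2}.
\end{proof}

In particular, $J$ is $1$--Lipschitz for the supremum metric. The important point in the next lemma is that the lower bound is uniform on compact sets.

\begin{lemma}\label{lem:slow}
Suppose that $|z|=0$, and let $K\subset\LL$ be compact in the supremum metric. Then $\ell(J^j\gamma)\to0$ uniformly on $K$. For every $\eps>0$ there is $a>0$ such that
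\[\ell(J^j\gamma)\geqslant a(1+\eps)^{-j}\qquad\text{for all }\gamma\in K\text{ and }j\geqslant0.\]
\end{lemma}

\begin{proof}
For $\gamma\in\LL$ put $\gamma_j=J^j\gamma$ and $\ell_j=\ell(\gamma_j)$. For $j\geqslant1$ put $r_j=D(\gamma_{j-1},\gamma_j)$ and $\sigma_j=r_j/\ell_j$.

Let $\eta_t$, for $t\in[0,1]$, be the geodesic from $\gamma_j$ to a loop $\eta$. By \eqref{eq:J2} and the convexity of $\ell$ we have
\[0\leqslant D(\eta_t,\gamma_{j-1})^2-r_j^2+t\,\ell_j\,(\ell(\eta)-\ell_j)+O(t^2).\]
For $\eta=\gamma_{j-1}$ we have $D(\eta_t,\gamma_{j-1})=(1-t)r_j$, and letting $t\to0$ gives $\ell_{j-1}-\ell_j\geqslant2\sigma_jr_j$. For $\eta=\gamma_{j+1}$ we have $D(\eta_t,\gamma_{j-1})\leqslant r_j+tr_{j+1}$, which gives $\ell_j-\ell_{j+1}\leqslant2\sigma_jr_{j+1}$. Hence
\begin{equation}\label{eq:sandwich}
2\sigma_{j+1}r_{j+1}\leqslant\ell_j-\ell_{j+1}\leqslant2\sigma_jr_{j+1}.
\end{equation}
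So both $\ell_j$ and $\sigma_j$ are non-increasing (if $r_{j+1}=0$ then $\sigma_{j+1}=0$). Since $r_{j+1}=\sigma_{j+1}\ell_{j+1}$, we also get
\begin{equation}\label{eq:ratio}
\ell_j\leqslant(1+2\sigma_j^2)\,\ell_{j+1}.
\end{equation}

We claim that $\sigma_j\to0$. Otherwise \eqref{eq:sandwich} gives $\sum r_j<\infty$, and then $\sum\ell_j=\sum r_j/\sigma_j<\infty$. Every loop $\eta$ satisfies
\[D(\eta,z\eta)\leqslant\int_0^1\big(D(\eta,R_s\eta)+D(\eta,R_{1-s}\eta)\big)\,ds\leqslant2\ell(\eta).\]
It follows that the sum
\[\sum_j\big(d(\gamma_j(t),\gamma_{j+1}(t))+d(\gamma_j(t),z\gamma_j(t))\big)\]
has finite integral over $[0,1]$, so it is finite for some $t$. As $X$ is complete, $\gamma_j(t)$ then converges to a fixed point of $z$. This contradiction proves the claim.

Next, \eqref{eq:J2} gives $\frac12(\ell_j^2-\ell(\eta)^2)\leqslant D(\eta,\gamma_{j-1})^2-D(\eta,\gamma_j)^2$ for every $\eta$. Summing over $j$ shows that $\lim\ell_j\leqslant\ell(\eta)$. The broken geodesic $\eta$ through the points $z^ix$ has $\ell(\eta)\leqslant d(x,zx)$. Since $|z|=0$, we conclude that $\ell_j\to0$.

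Finally, $\ell_j$ and $\sigma_j$ are continuous functions of $\gamma$ which decrease to $0$. By Dini's theorem they converge uniformly on $K$. The lower bound now follows from \eqref{eq:ratio}, because each $\ell_j$ has a positive minimum on $K$.
\end{proof}

\subsection{Volumes of families}

From now on assume that $\dim X\leqslant2k+1$. Fix a closed oriented $2k$--manifold $B$ with a map to $BQ$, and let $P$ and $\widetilde P$ be as in Subsection~\ref{subsec:euler}. Put
\[W=P\times\R,\qquad\widetilde W=\widetilde P\times\R,\qquad m=\dim W=2k+2.\]
The group $\Gamma\times\R$ acts on $\widetilde W$ through the factor $\widetilde P$.

\begin{definition}
A \emph{family of loops} is a $\Gamma\times\R$--equivariant map $\widetilde W\to\LL$, $p\mapsto u_p$, which is locally Lipschitz for the supremum metric.
\end{definition}

By the formula $u_p(t)=u(p+t)$, a family is the same as a $\Gamma$--equivariant locally Lipschitz map $u\colon\widetilde W\to X$. If $u$ is a family then so is $Ju$.

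Call $p\in\widetilde W$ \emph{regular} if the conclusion of Lemma~\ref{lem:rank} holds for $u$ at $p+t$ for almost every $t$. By Fubini's theorem almost every point is regular. For regular $p$, transport the seminorm at $p+t$ to $T_p\widetilde W$ by the action of $\R$, and denote the result by $\|\cdot\|_{p,t}$. Define a positive semidefinite quadratic form on $T_p\widetilde W$ by
\[q_u(v)=\int_0^1\|v\|_{p,t}^2\,dt .\]
If $p(h)$ is a smooth curve with $p(0)=p$ and initial velocity $v$, then by dominated convergence
\begin{equation}\label{eq:speed}
\frac{D(u_p,u_{p(h)})}{|h|}\to\sqrt{q_u(v)},\qquad
\int_0^1\frac{d(u_p(t),u_{p(h)}(t))}{|h|}\,dt\to\int_0^1\|v\|_{p,t}\,dt
\end{equation}
as $h\to0$. The field $q_u$ is measurable and locally bounded, and it descends to $W$. For $a<b$ let
\[\vol(u;a,b)=\int_{P\times[a,b]}\sqrt{\det q_u}\]
be the volume with respect to this possibly degenerate metric.

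\begin{lemma}\label{lem:volume}
There is $c\in(0,1)$, depending only on $k$, such that
\[\vol(Ju;a,b)\leqslant c\cdot\vol(u;a,b)\]
for every family $u$ and all $a<b$.
\end{lemma}

\begin{proof}
Let $p$ be regular for both $u$ and $Ju$. Squaring and integrating \eqref{eq:J1}, and using \eqref{eq:speed}, we obtain
\begin{equation}\label{eq:qJ}
q_{Ju}(v)\leqslant\frac14\,q_u(v)+\frac34\Big(\int_0^1\|v\|_{p,t}\,dt\Big)^2\leqslant q_u(v).
\end{equation}
If $q_u$ is degenerate at $p$, then so is $q_{Ju}$. Otherwise identify $(T_p\widetilde W,q_u)$ with the Euclidean space $\R^m$.

For a Euclidean seminorm $\|\cdot\|$ on $\R^m$, consider the average of $(\|v\|-1)^2$ over the unit sphere. This is a continuous proper function of the seminorm, and it vanishes only at the standard norm. So on the closed set of degenerate Euclidean seminorms it has a minimum $\kappa\in(0,1]$, which depends only on $m$. For a unit vector $v$ we have
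\[\int_0^1(\|v\|_{p,t}-1)^2\,dt=2-2\int_0^1\|v\|_{p,t}\,dt .\]
Almost all the seminorms $\|\cdot\|_{p,t}$ are degenerate, so the average of the left-hand side over the sphere is at least $\kappa$. Thus $\int_0^1\|v\|_{p,t}\,dt\leqslant1-\kappa/2$ for some unit vector $v$. By \eqref{eq:qJ}, all eigenvalues of $q_{Ju}$ are at most $1$, and the least one is at most
\[c^2:=\tfrac14+\tfrac34(1-\kappa/2)^2<1.\]
Hence $\sqrt{\det q_{Ju}}\leqslant c\sqrt{\det q_u}$ at $p$.
\end{proof}

The next lemma says that a family with non-zero Euler number has to sweep out a definite volume in order to shrink.

\begin{lemma}\label{lem:euler}
There is $C$, depending only on $k$, with the following property. Let $u$ be a family, let $a<b$ and let $r>0$. Suppose that $\ell(u_p)>2r$ for $p\in\widetilde P\times\{a\}$ and that $\ell(u_p)<r$ for $p\in\widetilde P\times\{b\}$. Then
\[|\langle e^k,[B]\rangle|\leqslant C\,r^{-m}\,\vol(u;a,b).\]
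\end{lemma}

\begin{proof}
We construct a connection on the circle bundle $P\times[a,b]\to B\times[a,b]$ whose curvature is controlled by $q_u$. Abbreviate $D(p,p')=D(u_p,u_{p'})$ and $\ell(p)=\ell(u_p)$.

\smallskip
\emph{Step 1: a function of two points.} Put $w(s)=\mathrm{sign}(s)(1-|s|)$ for $|s|\leqslant1$, and define
\[\Theta(p,p')=\frac12\int_{-1}^1w(s)\,D(p,p'+s)^2\,ds\qquad(p,p'\in\widetilde W).\]
This function is invariant under the diagonal action of $\Gamma\times\R$. Integration by parts gives
\begin{equation}\label{eq:T1}
\frac{d}{dt}\Big|_{t=0}\Theta(p,p'+t)=\frac12\int_{-1}^1D(p,p'+s)^2\,ds-D(p,p')^2,
\end{equation}
which equals $\ell(p)^2$ on the diagonal. The triangle inequality gives
\begin{equation}\label{eq:T2}
|\Theta(p,p_1')-\Theta(p,p_0')|\leqslant\big(2\ell(p)+D(p,p_0')+D(p,p_1')\big)\,D(p_0',p_1').
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:quad} holds for $D$ in place of $d$. As $\int_{-1}^1|w|=1$, it follows that
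\begin{equation}\label{eq:T3}
|\Theta(p_1,p_1')-\Theta(p_0,p_1')-\Theta(p_1,p_0')+\Theta(p_0,p_0')|\leqslant D(p_0,p_1)\,D(p_0',p_1').
\end{equation}

\emph{Step 2: smoothing.} Choose finitely many circle-invariant vector fields on $P$ that span every tangent space, and add the unit field of the second factor of $W$. Composing their flows and lifting, we get diffeomorphisms $\psi_x$ of $\widetilde W$, indexed by $x$ in a Euclidean space. They commute with $\Gamma\times\R$, and $\psi_0$ is the identity. The maps $x\mapsto\psi_x(p)$ are submersions on a neighbourhood of $0$ that is independent of $p$. For small $\eps>0$, let $\mu$ be a probability measure with smooth density supported in the $\eps$--ball about $0$. Put
\begin{gather*}
\Theta_\eps(p,p')=\iint\Theta(\psi_xp,\psi_{y}p')\,d\mu(x)\,d\mu(y),\\
\ell_\eps(p)=\int\ell(\psi_xp)\,d\mu(x),\qquad q_\eps=\int\psi_x^*q_u\,d\mu(x),
\end{gather*}
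and write $|v|_\eps=\sqrt{q_\eps(v)}$. By the submersion property, the functions $\Theta_\eps$ and $\ell_\eps$ are smooth, and for \emph{every} $p$ the point $\psi_xp$ is regular for almost all $x$. So \eqref{eq:speed}, dominated convergence and the Cauchy--Schwarz inequality show that
\begin{equation}\label{eq:T4}
\limsup_{h\to0}\frac1{|h|}\int D(\psi_xp,\psi_xp(h))\,d\mu(x)\leqslant|v|_\eps
\end{equation}
for every smooth curve $p(h)$ with $p(0)=p$ and initial velocity $v$. As $\eps\to0$, on the compact manifold $P\times[a,b]$ we have $\ell_\eps\to\ell$ uniformly, while $q_\eps$ stays bounded and tends to $q_u$ in $L^1$.

Let $\theta$ be the $1$--form obtained by differentiating $\Theta_\eps$ in the second variable at points of the diagonal. It descends to a smooth circle-invariant form on $W$. In local coordinates, $d\theta(v,v')$ is the difference of the two mixed derivatives of $\Theta_\eps$ in the directions $(v,v')$ and $(v',v)$, the first direction being applied to $p$ and the second to $p'$. Let $\xi$ be the vector field generating the circle action. From \eqref{eq:T1}--\eqref{eq:T4} and the Lipschitz property of $\ell$ we obtain
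\begin{equation}\label{eq:bounds}
\begin{aligned}
\theta(\xi)&=\ell^2+o(1), &\qquad |\theta(v)|&\leqslant(2\ell+o(1))\,|v|_\eps,\\
|d\theta(v,v')|&\leqslant2|v|_\eps|v'|_\eps, & |d\ell_\eps(v)|&\leqslant2|v|_\eps .
\end{aligned}
\end{equation}
Here $o(1)$ tends to $0$ with $\eps$, uniformly on $P\times[a,b]$.

\smallskip
\emph{Step 3: the Chern--Weil formula.} Since $\ell>0$, for small $\eps$ the form $\alpha=\theta/\theta(\xi)$ is a connection form on $P\times[a,b]$. The form
\[\omega=\alpha\wedge(d\alpha)^k=\theta(\xi)^{-k-1}\,\theta\wedge(d\theta)^k\]
is closed, because $(d\alpha)^{k+1}$ is pulled back from the $(2k+1)$--manifold $B\times[a,b]$. Its integral over $P\times\{a\}$ is $\pm\langle e^k,[B]\rangle$.

Choose a smooth function $\chi$ which is $0$ on $(-\infty,r]$ and $1$ on $[2r,\infty)$, with $|\chi'|\leqslant2/r$. For small $\eps$, the function $\chi\circ\ell_\eps$ is $1$ on $P\times\{a\}$ and $0$ on $P\times\{b\}$. By Stokes' theorem,
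\[\pm\langle e^k,[B]\rangle=\int_{P\times[a,b]}\frac{\chi'(\ell_\eps)}{\theta(\xi)^{k+1}}\ d\ell_\eps\wedge\theta\wedge(d\theta)^k .\]
Where the integrand is non-zero we have $r\leqslant\ell_\eps\leqslant2r$. There, for small $\eps$, the bounds \eqref{eq:bounds} give $\theta(\xi)\geqslant r^2/2$ and $|\theta(v)|\leqslant5r|v|_\eps$. If $q_\eps$ is degenerate at a point, then $d\ell_\eps$, $\theta$ and $d\theta$ all vanish on its kernel, so the integrand vanishes at that point. At the other points we evaluate the integrand on a $q_\eps$--orthonormal basis. In both cases it is bounded by $Cr^{-2k-2}\sqrt{\det q_\eps}$, with $C$ depending only on $k$. Letting $\eps\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Suppose that $z$ has no fixed point. We show that $e^k=0$. By Lemma~\ref{lem:positive} we may assume that $|z|=0$. By Thom's theorem it is enough to show that $\langle e^k,[B]\rangle=0$ for every $B$ as above.

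Choose $o\in X$ and a smooth compactly supported function $\varphi\geqslant0$ on $\widetilde P$ whose $\Gamma$--translates sum to $1$. The map
\[p\mapsto\bary\Big(\sum_{g\in\Gamma}\varphi(g^{-1}p)\,\delta_{go}\Big)\]
from $\widetilde P$ to $X$ is equivariant, and it is locally Lipschitz by \eqref{eq:contr}. Let $\gamma_p\in\LL$ be its restriction to the orbit $t\mapsto p+t$. Define a family $u$ as follows. For $\tau\leqslant0$ put $u_{(p,\tau)}=\gamma_p$. For $0\leqslant\tau\leqslant1$ let $u_{(p,\tau)}$ run along the geodesic from $\gamma_p$ to $J\gamma_p$. Extend by $u_{(p,\tau+1)}=Ju_{(p,\tau)}$ for $\tau\geqslant0$.

By Lemma~\ref{lem:volume}, for integers $0\leqslant j<b$ we have
\[\vol(u;j,b)\leqslant\frac{c^j}{1-c}\,\vol(u;0,1).\]
Put $r_j=\frac13\min_p\ell(J^j\gamma_p)$. The loops $\gamma_p$ lie in the $\Gamma$--orbit of a compact set, so Lemma~\ref{lem:slow} applies to them. By its first part, for every $j$ there is $b>j$ such that $\ell(J^b\gamma_p)<r_j$ for all $p$. Lemma~\ref{lem:euler} now gives
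\[|\langle e^k,[B]\rangle|\leqslant\frac{C\,\vol(u;0,1)}{1-c}\ c^j\,r_j^{-m}.\]
Apply the second part of Lemma~\ref{lem:slow} with $\eps$ so small that $c(1+\eps)^m<1$. It shows that the right-hand side tends to $0$ as $j\to\infty$.
\end{proof}

\section{Bredon cohomology for proper $\cze$ actions}\label{sec:bredon}

In this section we prove Theorem~\ref{thm:main}. Let $G$ and $n$ be as in its statement. By Lemma~\ref{lem:DP}, every subgroup $K\subset G$ satisfies $\cd_\Q K\leqslant n$. Fix an infinite cyclic subgroup $H=\langle z\rangle$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
Put $\Gamma=C_G(z)$ and $Q=\Gamma/H$. The action is proper, so $z$ has no fixed point. By Theorem~\ref{thm:fix} the class $e$ is nilpotent. Let $M$ be a $\Q Q$--module. By \eqref{eq:gysin}, multiplication by $e$ is injective on $H^j(Q;M)$ for all $j\geqslant n$. These groups therefore vanish, and $\cd_\Q Q\leqslant n-1$. As $Q$ has index at most two in $N_G(H)/H$, the transfer gives the same bound for $N_G(H)/H$.
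\end{proof}

For the second part we have to pass from normalisers to the commensurator $N=N_G[H]$. Condition (C) is not available, so the modular homomorphism $\Delta\colon N\to\Q^\times$ may have large image. Here $\Delta(g)=b/a$ if $gz^ag^{-1}=z^b$ with $a\neq 0$. Let $L=H\otimes\Q$, on which $N$ acts through $\Delta$.

Let $E$ be the infinite join of copies of $\coprod_VN/V$, where $V$ ranges over the subgroups commensurable with $H$. Every finite subgroup of $N$ normalises a finite-index subgroup of $H$, and so lies in some $V$. Hence $E$ is a model for $E_{\F[H]}N$, and all its cell stabilisers are commensurable with $H$. For a subgroup $K\subset N$ and a $\Q K$--module $M$ put
\[h^j(K;M)=H^j(\Hom_K(C_*(E),M)).\]
Let $d(K)$ be the supremum of those $j$ for which $h^j(K;M)\neq0$ for some $M$.

\begin{lemma}\label{lem:top}
If $H\subset K\subset N$ and $d(K)$ is finite, then $d(K)\leqslant n-1$.
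\end{lemma}

\begin{proof}
Call a module \emph{smooth} if each of its elements is fixed by a non-trivial power of $z$. Put $d=d(K)$ and choose $M$ with $h^d(K;M)\neq0$. The elements of $M$ that are fixed by a non-trivial power of $z$ form a submodule, and every equivariant cochain on $E$ takes its values there. So we may assume that $M$ is smooth. Then $A=M\otimes L$ is smooth too.

Let $V\subset K$ be commensurable with $H$. We have $H^q(V;A)=0$ for $q\geqslant2$. Since $A$ is smooth, a $1$--cocycle $V\to A$ restricts to a homomorphism on some finite-index subgroup of $H$, and a coboundary restricts to zero on such a subgroup. This defines a map
\[H^1(V;A)\longrightarrow\Hom(L,A)^V=M^V,\]
which is compatible with inclusions and conjugations. For $V\subset H$ it is an isomorphism, because averaging identifies the coinvariants $A_V$ with the invariants $A^V$. In general, pass to a normal finite-index subgroup of $V$ contained in $H$, and take invariants under the finite quotient. So the map is an isomorphism for every $V$.

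Consider the spectral sequence
\[E_1^{p,q}=\prod_\sigma H^q(K_\sigma;A)\Longrightarrow H^{p+q}(K;A),\]
where $\sigma$ runs over orbit representatives of $p$--cells of the contractible complex $E$. It has two rows, with $E_2^{p,0}=h^p(K;A)$ and $E_2^{p,1}=h^p(K;M)$. Since $E_2^{d+2,0}=0$, the non-zero term $E_2^{d,1}$ survives. Thus $d+1\leqslant\cd_\Q K\leqslant n$.
\end{proof}

\begin{lemma}\label{lem:comm}
We have $d(N)\leqslant n-1$.
\end{lemma}

\begin{proof}
Suppose that $K\subset N$ and that $T$ is a $K$--CW--complex in which every member of $\F[H]\cap K$ has a contractible fixed point set. Then $E\times T$ is $K$--homotopy equivalent to $E$, and filtering by the skeleta of $T$ gives
\begin{equation}\label{eq:filter}
d(K)\leqslant\dim T+\sup\nolimits_\sigma d(K_\sigma),
\end{equation}
where $\sigma$ runs over the cells of $T$.

Let $K_i=N_G(\langle z^{i!}\rangle)$. As a $K_i$--complex, $E$ is equivalent to $\ue(K_i/\langle z^{i!}\rangle)$. So $d(K_i)\leqslant n-1$ by Theorem~\ref{thm:main}(1). The ascending union of the $K_i$ is the kernel $N_0$ of $|\Delta|$. Applying \eqref{eq:filter} to the associated tree, we see that $d(N_0)$ is finite.

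The group $N/N_0$ embeds in the positive rationals. Hence $N$ is an ascending union of subgroups $N_i\supset N_0$ with $N_i/N_0$ free abelian of finite rank $s_i$. The group $N_i$ acts on $\R^{s_i}$ by translations with stabiliser $N_0$, and $N_0$ contains every member of $\F[H]$. By \eqref{eq:filter} each $d(N_i)$ is finite, and then Lemma~\ref{lem:top} gives the uniform bound $d(N_i)\leqslant n-1$. Using \eqref{eq:filter} for a tree once more, we find that $d(N)$ is finite. Lemma~\ref{lem:top} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
The pushout in Theorem~\ref{thm:LW} gives an exact sequence
\[\prod_HH^{j-1}(N_G[H];M)\longrightarrow H^j_{\F_1}(G;M)\longrightarrow H^j(G;M)\times\prod_HH^j_{\F[H]}(N_G[H];M).\]
For $j>n+1$ the outer terms vanish by Lemmas~\ref{lem:DP} and~\ref{lem:comm}.
\end{proof}

\begin{remark}
For $G=\Z^n$ with $n\geqslant2$, the same sequence identifies $H^{n+1}_{\F_1}(G;\Q)$ with the cokernel of the diagonal map $\Q\to\prod_H\Q$, which is non-zero.
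\end{remark}

\section{Applications}\label{sec:applications}

We first derive the two corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:burghelea}]
By \cite{Bu}, the contribution of an element $z$ of infinite order to periodic cyclic homology is computed from the inverse system formed by the groups $H_{*+2i}(C_G(z)/\langle z\rangle;\C)$, for $i\geqslant 0$, under the Gysin maps. By Theorem~\ref{thm:main}(1) these groups vanish in degrees $n$ and above. For a complete manifold of non-positive curvature, apply this to the action on the universal cover.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integral}]
Suppose that $Y$ is a $d$--dimensional model for $\uue G$. Torsion-free virtually cyclic groups are cyclic. So the full subcomplex of $R(G)$ on a set $S$ is the nerve of the collection $\{Y^g\}_{g\in S}$, whose finite intersections are empty or contractible. This nerve is homotopy equivalent to $\bigcup_{g\in S}Y^g$, which is a subcomplex of a contractible $d$--complex. Hence $\lambda(G)\leqslant d$.

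Conversely, suppose that $\lambda=\lambda(G)$ is finite. By condition (C), the commensurator of $\langle z\rangle$ is the ascending union of the normalisers of the groups $\langle z^{i!}\rangle$. By Theorem~\ref{thm:LW} and \eqref{eq:union}, it is therefore enough to bound $\cd_{\F_0}Q$ in terms of $n$ and $\lambda$, where $H$ is infinite cyclic, $K=N_G(H)$ and $Q=K/H$.

Let $L=H\otimes\Q$. Push the extension $H\to K\to Q$ out along $H\subset\frac1mH\subset L$. This gives groups $K\subset K_m\subset K_\infty$, where $[K_m:K]=m$ and $K_\infty/L=Q$. The preimage in $K$ of a finite subgroup $F\subset Q$ is cyclic, so $F$ acts trivially on $L$. Its preimage in $K_\infty$ is therefore $L\times F$, and $F$ has a unique lift to $K_\infty$. In this way the finite subgroups of $K_\infty$ correspond bijectively, and compatibly with inclusion, to the cyclic subgroups of $K$ that contain $H$.

\smallskip
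\emph{Step 1: $\cd_{\F_0}K_m\leqslant n+\lambda+1$.} We use singular sets, as in \cite{CK}. Since $\cd\,K\leqslant n$, there is a finite-dimensional model $Y$ for $\ue K_m$ by \cite[Theorem~2.4]{Lu00}. For a finite subgroup $F\subset K_m$, let $WF=N_{K_m}(F)/F$, and let $Y^{>F}$ be the union of the $Y^{F'}$ with $F'\supsetneq F$. By the nerve theorem and the correspondence above, $Y^{>F}$ is empty or homotopy equivalent to a full subcomplex of $R(G)$.

Thus $C_*=C_*(Y^F,Y^{>F})$ is a complex of free $\Z WF$--modules, of finite length, with no homology above degree $\lambda$. So the $\Z$--free module $\partial C_{\lambda+1}\subset C_\lambda$ has finite projective dimension. A finite projective dimension does not change on restriction to a subgroup of finite index, and $WF$ has such a subgroup of cohomological dimension at most $n$. Hence this projective dimension is at most $n$, and $\Hom_{WF}(C_*,-)$ has no cohomology above degree $n+\lambda+1$.

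Filter $Y$ by the order of stabilisers, which is at most $m$. The relative Bredon cohomology of each step, with any coefficients, is a product of cohomology groups of this form. This proves Step~1.

\smallskip
\emph{Step 2.} By Step~1 and \eqref{eq:union}, the group $K_\infty=\bigcup_i K_{i!}$ has a model $Y$ for $\ue K_\infty$ whose dimension is bounded in terms of $n$ and $\lambda$. The quotient $Y/L$ is a $Q$--CW--complex with finite stabilisers, and it is a $K(\Q,1)$. If $F\subset Q$ is finite with lift $\widetilde F$, then $(Y/L)^F=Y^{\widetilde F}/L$, and the inclusion of this set into $Y/L$ is a homotopy equivalence.

Let $Z$ be the join of $n$ copies of $Y/L$. Its reduced integral homology is concentrated in degree $2n-1$, where it is a $\Q Q$--module $A$. Every inclusion $Z^F\subset Z$, for finite $F$, is a homology isomorphism. So the augmented Bredon chain complex of $Z$ is exact except in degree $2n-1$, where its homology is the fixed point functor of $A$.

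Hence the only obstruction to an augmentation-preserving map from the Bredon chain complex of $\ue Q$ to that of $Z$ lies in
\[H^{2n}_{\F_0}(Q;A)=H^{2n}(Q;A).\]
This group vanishes by Theorem~\ref{thm:main}(1). Composing the resulting chain map with the one induced by a $Q$--map $Z\to\ue Q$, we get a map that is chain homotopic to the identity. Therefore $\cd_{\F_0}Q\leqslant\dim Z$, as required.
\end{proof}

Here are some groups to which Theorem~\ref{thm:fix} applies.

\begin{enumerate}
\item Let $\Gamma$ be the integral Heisenberg group of Hirsch length $2k+1$ and let $z$ generate its centre. Then $e$ is the symplectic class of $\Z^{2k}$, so $e^k\neq0$. Thus $z$ is elliptic in every action on a complete $\cze$ space of dimension at most $2k+1$. On the other hand, $\Gamma$ acts freely on the complex hyperbolic space of real dimension $2k+2$. So Theorem~\ref{thm:fix} is sharp for every $k$.

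\item Let $Q$ be the fundamental group of a closed aspherical $2k$--manifold with an integral symplectic class, for example a torsion-free cocompact lattice in $\mathrm{PU}(k,1)$. In the central extension defined by this class, the central generator is elliptic in all dimensions up to $2k+1$.

\item Let $\Gamma$ be the group of lifts to $\R$ of the elements of Thompson's group $T$, and let $z$ be the unit translation. All powers of $e$ are non-zero \cite{GS}. So $z$ is elliptic in every action on a finite-dimensional complete $\cze$ space.

\item Suppose that $H^*(\Gamma;\Q)$ is finite-dimensional with non-zero Euler characteristic, as when $\Gamma$ is acyclic. Then every central element $z$ is elliptic in every action on a finite-dimensional complete $\cze$ space. This is clear if $z$ has finite order. Otherwise, if $e$ were nilpotent, then \eqref{eq:gysin} would show first that $H^*(Q;\Q)$ is finite-dimensional and then that the Euler characteristic vanishes.
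\end{enumerate}

For a subgroup $H\cong\Z^r$ one can average maps of tori instead of loops. The argument of Lemma~\ref{lem:slow} then controls the total size of a torus, but not its size in each direction, and we do not know how to overcome this. The following questions remain open.

\begin{question}\label{q:final}
Let $G$ be as in Theorem~\ref{thm:main}. Is $\cd_\Q(N_G(H)/H)\leqslant n-r$ for every subgroup $H\cong\Z^r$? If $G$ is torsion-free, is $\lambda(G)$ finite?
\end{question}

\end{document}
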